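\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\Cost}{\mathcal L}
\newcommand{\avg}[1]{\left\langle #1\right\rangle_s^t}
\newcommand{\CH}[1]{\|#1\|_{C_b(H)}}
\newcommand{\CV}[1]{\|#1\|_{C_b(V)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{system}[theorem]{System}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Finitely many modes determine the viscosity]{A short proof that finitely many modes determine the viscosity of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas and Hudson proved that the viscosity of a two-dimensional periodic flow is the only minimizer of a loss functional built from finitely many observed Fourier modes and a nudged copy of the equations. We give a short proof. At a zero of the loss the nudging term vanishes, so it suffices to compare two ordinary Navier--Stokes solutions, and this takes one energy estimate and one application of H\"older's inequality. The resulting condition on the number of modes is implied by theirs, and it involves no logarithm, no nudging parameter and no upper bound on the viscosity. One further lemma gives their Lipschitz estimate and the convergence of their algorithm, with the original constants.
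\end{abstract}

\maketitle

\section{Introduction}
The equations governing a fluid are often known more accurately than their coefficients, and measurements of the flow usually resolve only its large scales. One would like to recover both the coefficients and the small scales from such measurements. For the two-dimensional Navier--Stokes equations with known viscosity, Foias and Prodi \cite{FP} showed that finitely many Fourier modes determine the long-time behavior of a solution, and the nudging algorithm of Azouani, Olson and Titi \cite{AOT} reconstructs the solution from them.

When the viscosity is unknown, nudging can be run with a trial value. Carlson, Hudson and Larios \cite{CHL} estimated the resulting error and proposed a rule for correcting the trial value. Martinez \cite{M} proved convergence under a non-degeneracy condition on the computed solution. Biswas and Hudson \cite{BH} then treated the underlying inverse problem. Their main theorem \cite[Theorem 5.2]{BH} gives \emph{a priori} conditions under which the true viscosity is the only one for which the nudged solution reproduces the observations.

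\subsection{Overview of Results}
We give a short proof of that theorem, in a stronger form. Let $\nu_0$ be a lower bound for the viscosity, $G$ the corresponding Grashof number, and $P_Nu$ the observed part of the velocity. We show that the viscosity is determined as soon as
\[
N\,\sup_{t\in\R}\|P_Nu(t)\|_{L^2}>5\nu_0G^2 ,
\]
and that the hypotheses of \cite{BH} imply this inequality.

The proof in \cite{BH} first develops a theory of the nudged equation with arbitrary data. This consists of \emph{a priori} bounds in two norms, a joint Lipschitz estimate in the viscosity and the data, two corollaries of it, and well-posedness of the determining map. The observed equations are then estimated one Fourier mode at a time, and a logarithmically divergent lattice sum appears.

Our starting point is that a nudged solution which reproduces the observations is not being nudged at all. It solves the Navier--Stokes equations, so the classical enstrophy bound applies to it, and it differs from $u$ only in the high modes. Consequently no \emph{a priori} bounds or uniqueness theory for the nudged equation are needed, and the Lipschitz estimate reduces to the Foias--Prodi energy estimate with one extra term. A single test function replaces the mode-by-mode analysis.

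Two ingredients are taken from \cite{BH}. One is the plan of playing an $O(1/N)$ velocity error against the observed part of the equation. The other is the test function $A^{-1}P_Nu$, which is used there for stability. That use also gives a uniqueness criterion without a logarithm, but its threshold is inversely proportional to the square of the size of the data, so it does not contain \cite[Theorem 5.2]{BH}. Energy estimates for nudging with an incorrect viscosity, such as our Lemma~\ref{lem:error}, go back to \cite{CHL}; a stationary version is given by Rebholz, Reyes and Whitehead \cite[Section 3]{RRW}. We use none of these results without proof.

Among more recent work, the closest is that of Martinez, Strikwerda and Wan \cite{MSW}. They work on a finite time window and bound the viscosity error in terms of the initial error, under an excitation condition on the sensitivity of the nudged solution. This is a different statement, and we know of no earlier proof of the theorem of \cite{BH} other than the original one.

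Section~\ref{sec:prelim} collects classical facts, Section~\ref{sec:map} contains the energy estimate, and Section~\ref{sec:problem} states the inverse problem. The main theorem is proved in Section~\ref{sec:unique}, as Theorem~\ref{thm:main} and Corollary~\ref{cor:BH}. The material after that corollary is not needed for it, and recovers the other theorems of \cite{BH} on the inverse problem.

\section{Preliminaries}\label{sec:prelim}
\subsection{The functional setting}
Let $\Omega=[0,L]^2$ with periodic boundary conditions, and let $\kappa_0=2\pi/L$. The spaces $H$ and $V$ consist of the divergence-free, mean-free periodic vector fields in $L^2$ and $H^1$. Their inner products are $(\cdot,\cdot)$ and $(\!(\cdot,\cdot)\!)$, and their norms are $|u|=\|u\|_{L^2}$ and $\|u\|=\|\nabla u\|_{L^2}$. We write $C_b(X)$ for the bounded continuous maps $\R\to X$, with the supremum norm. Let $A=-\Delta$, and define $B:V\times V\to V'$ by
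\[
\langle B(u,v),w\rangle=b(u,v,w)=\int_\Omega (u\cdot\nabla)v\cdot w\,dx .
\]
Throughout, $f\in C_b(H)$ and $\nu\ge\nu_0>0$ are fixed, and $u\in C_b(V)$ is a solution of the following system.

\begin{system}[Navier--Stokes]
\begin{equation}\label{eq:nse}
\frac{du}{dt}+\nu Au+B(u,u)=f\quad\text{in }V',\qquad t\in\R .
\end{equation}
\end{system}

We use three textbook facts \cite{CF,T}. First, $b(u,v,w)=-b(u,w,v)$ on $V$. Second, $b(u,u,Au)=0$ on $D(A)$. Third, a solution of \eqref{eq:nse} in $C_b(V)$ is strong, that is, $Au$ and $du/dt$ belong to $L^2_{\rm loc}(\R;H)$.

\subsection{Basic inequalities}
For real $N\ge1$, let $P_N$ be the projection onto the Fourier modes $k\in\Z^2$ with $|k|<N$. Parseval's identity gives
\begin{equation}\label{eq:poincare}
\kappa_0|\phi|\le\|\phi\|,\qquad \kappa_0N\,|\phi-P_N\phi|\le\|\phi\|\qquad(\phi\in V).
\end{equation}
Ladyzhenskaya's inequality holds for mean-free periodic vector or matrix fields in $H^1$, in the form
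\begin{equation}\label{eq:lady}
\|\phi\|_{L^4}^2\le c_0^2\,|\phi|\,\|\phi\|,\qquad c_0^2=1+\tfrac1{2\pi}<\tfrac76 .
\end{equation}
The constant is checked in the Appendix. Finally, let $y$ be bounded and locally absolutely continuous on $\R$, and let $\alpha>0$, $\beta\ge0$ be constants. Gr\"onwall's inequality, with the initial time sent to $-\infty$, shows that
\begin{equation}\label{eq:gronwall}
y'+\alpha y\le\beta\ \text{ a.e.}\quad\Longrightarrow\quad y\le\beta/\alpha .
\end{equation}

\subsection{The classical bound on solutions}
Set
\[
G=\frac{\CH{f}}{\nu_0^2\kappa_0^2},\qquad U=\CV{u}.
\]
Testing \eqref{eq:nse} with $Au$ and using Young's inequality gives
\begin{equation}\label{eq:enstrophy}
\frac{d}{dt}\|u\|^2+\nu|Au|^2\le\frac1\nu\CH{f}^2 .
\end{equation}
Since $|Au|\ge\kappa_0\|u\|$, it follows from \eqref{eq:gronwall} and \eqref{eq:poincare} that
\begin{equation}\label{eq:classical}
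U\le\frac{\CH{f}}{\nu\kappa_0}\le\nu_0\kappa_0G,\qquad \CH{u}\le\nu_0G .
\end{equation}

\section{The Determining Map and Its Error}\label{sec:map}
Given the observations $P_Nu$, a trial viscosity $\gamma>0$ and a parameter $\mu>0$, nudging produces the following system.

\begin{system}[Nudged Navier--Stokes]
\begin{equation}\label{eq:nudge}
\frac{dv}{dt}+\gamma Av+B(v,v)=f+\mu P_N(u-v),\qquad v\in C_b(V).
\end{equation}
\end{system}

The determining map \cite{FJKT,BH} assigns to $(\gamma,P_Nu)$ the solution $v=\W(\gamma,P_Nu)$. As in \cite{BH}, a solution exists by the Galerkin construction for \eqref{eq:nse} with force $f+\mu P_Nu$, since the term $\mu P_Nv$ only adds dissipation. We do not need it to be unique: $\W(\gamma,P_Nu)$ may denote \emph{any} solution of \eqref{eq:nudge}.

The error $w=u-v$ lies in $C_b(V)\cap C^1(\R;V')$ and satisfies
\begin{equation}\label{eq:w}
\frac{dw}{dt}+\gamma Aw+\mu P_Nw+(\nu-\gamma)Au+B(w,u)+B(v,w)=0 .
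\end{equation}

\begin{lemma}\label{lem:error}
Suppose that $\gamma\kappa_0N\ge5U$, and that either $P_Nw\equiv0$ or $\mu\ge\gamma\kappa_0^2N^2$. Then
\[
\CH{w}\le\frac{4U}{3\gamma\kappa_0N}\,|\nu-\gamma| .
\]
\end{lemma}

\begin{proof}
Let $E=(\|w\|^2+\kappa_0^2N^2|P_Nw|^2)^{1/2}$. In either case $\gamma\|w\|^2+\mu|P_Nw|^2\ge\gamma E^2$. By \eqref{eq:poincare} we have $\kappa_0N|w|\le E$, so \eqref{eq:lady} gives
\[
|b(w,u,w)|\le\tfrac76U|w|\,\|w\|\le\frac{7U}{6\kappa_0N}E^2\le\frac\gamma4E^2 .
\]
Test \eqref{eq:w} with $w$. Since $b(v,w,w)=0$,
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}|w|^2+\frac{3\gamma}4E^2\le|\nu-\gamma|\,|(\!(u,w)\!)|\le|\nu-\gamma|\,UE .
\end{equation}
By Young's inequality and $E\ge\kappa_0N|w|$,
\begin{equation}\label{eq:ode}
\frac{d}{dt}|w|^2+\frac{3\gamma}4\kappa_0^2N^2|w|^2\le\frac4{3\gamma}|\nu-\gamma|^2U^2 .
\end{equation}
Now apply \eqref{eq:gronwall}.
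\end{proof}

\section{The Inverse Problem for the Viscosity}\label{sec:problem}
Biswas and Hudson formulate the recovery of $\nu$ as follows.

\begin{problem}\label{pb}
Given $P_Nu$ on $\R$, minimize over $\gamma$ the loss
\[
\Cost(\gamma)=\CH{P_N\W(\gamma,P_Nu)-P_Nu}.
\]
\end{problem}

To state their theorems we need their constants. Whenever these appear, we assume as they do that $f\in C_b(V)$ and
\begin{equation}\label{eq:BHsetting}
\nu\in[\nu_0,\nu_1],\qquad \nu_0<\nu_1,\qquad \mu=\mu_0\nu_0\kappa_0^2N^2,\qquad\mu_0\ge\nu_1/\nu_0 .
\end{equation}
For $X=H$ or $V$, let
\[
M_X(\phi)=\sqrt2\left(\frac{\|f\|_{C_b(X)}^2}{(\nu_0\kappa_0^2)^2}+\mu_0^2\|\phi\|_{C_b(X)}^2\right)^{1/2}.
\]
Let $c$ be a constant such that $8+2\pi(1+\ln N)\le c\ln(N+1)$ for all $N\ge1$, and let $n_0(u)=\sup\{n:P_nu\equiv0\}$. Directly from the definitions and \eqref{eq:poincare},
\begin{equation}\label{eq:lower}
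M_H(\phi)\ge\sqrt2\,\nu_0G,\qquad M_V(\phi)\ge\sqrt2\,\nu_0\kappa_0G,\qquad c\ln(N+1)>14 .
\end{equation}

\section{Uniqueness of the Viscosity}\label{sec:unique}
From now on we write
\[
p=P_Nu,\qquad\varphi=A^{-1}p .
\]
Parseval's identity gives $\|\nabla\varphi\|=|p|$ and $|\nabla\varphi|\le|p|/\kappa_0$. For $\xi\in V$, move the derivative onto $\varphi$ and apply H\"older's inequality, \eqref{eq:lady} and \eqref{eq:poincare}. This yields
\begin{equation}\label{eq:holder}
|b(\xi,w,\varphi)|,\ |b(w,\xi,\varphi)|\ \le\ \|\xi\|_{L^4}\|\nabla\varphi\|_{L^4}|w|\ \le\ \frac7{6\kappa_0}\|\xi\|\,|p|\,|w| .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mu\ge\nu\kappa_0^2N^2$, and suppose that
\begin{equation}\label{eq:condition}
N\,\CH{P_Nu}>5\nu_0G^2 .
\end{equation}
Then $\Cost(\nu)=0$, and $\Cost(\gamma)>0$ for every other $\gamma\in[\nu_0,\infty)$.
\end{theorem}

\begin{proof}
By \eqref{eq:classical}, condition \eqref{eq:condition} forces $N>5G$, so $\gamma\kappa_0N\ge5U$ for all $\gamma\ge\nu_0$. Lemma~\ref{lem:error} with $\gamma=\nu$ gives $\Cost(\nu)=0$.

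Suppose that $\gamma\ge\nu_0$ and $\Cost(\gamma)=0$, that is, $P_Nw\equiv0$. The feedback in \eqref{eq:nudge} then vanishes, so $v$ solves the Navier--Stokes equations with viscosity $\gamma$. By \eqref{eq:classical}, both $\|u\|$ and $\|v\|$ are at most $\nu_0\kappa_0G$.

At each time, test \eqref{eq:w} with $\varphi$. The first three terms drop out, because $\varphi=P_N\varphi$ and $P_Nw\equiv0$. What remains is
\[
(\gamma-\nu)|p|^2=b(w,u,\varphi)+b(v,w,\varphi).
\]
Hence, by \eqref{eq:holder},
\begin{equation}\label{eq:low}
|\nu-\gamma|\,|p(t)|\le\tfrac73\nu_0G\,|w(t)|\qquad(t\in\R).
\end{equation}
Lemma~\ref{lem:error} gives $|w(t)|\le\frac{4G}{3N}|\nu-\gamma|$, and therefore
\[
|\nu-\gamma|\,N\CH{p}\le\tfrac{28}9\nu_0G^2\,|\nu-\gamma| .
\]
By \eqref{eq:condition}, $\gamma=\nu$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.2]{BH}}]\label{cor:BH}
Assume \eqref{eq:BHsetting} and $u\ne0$. If
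\[
N>\max\left\{\frac{8M_V(u)}{\nu_0\kappa_0},\,n_0(u)\right\}
\quad\text{and}\quad
\frac N{\sqrt{\ln(N+1)}}>\frac{2\sqrt{5c}}{\nu_0\kappa_0^2\sqrt{|\Omega|}}\,\frac{M_H(u)M_V(u)}{\CH{P_Nu}},
\]
then $\nu$ is the unique solution of Problem~\ref{pb} on $[\nu_0,\nu_1]$.
\end{corollary}

\begin{proof}
By \eqref{eq:BHsetting}, $\mu\ge\nu\kappa_0^2N^2$. Since $\kappa_0\sqrt{|\Omega|}=2\pi$, the second condition and \eqref{eq:lower} give
\[
N\CH{P_Nu}>\frac{2\sqrt{70}}{\pi}\,\nu_0G^2\ge5\nu_0G^2 .
\]
Thus Theorem~\ref{thm:main} applies.
\end{proof}

This completes the proof of the main theorem. For a flow that stays away from zero, averaging in time gives a condition that does not mention the data.

\begin{theorem}\label{thm:attractor}
Suppose that $|u(t)|\ge d>0$ for all $t$. Then $n_0(u)\le\nu_0G/d$, and Theorem~\ref{thm:main} remains true with \eqref{eq:condition} replaced by
\[
N\ge\max\{5G,\ 2\nu_0G/d\}.
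\]
\end{theorem}

\begin{proof}
By \eqref{eq:poincare} and \eqref{eq:classical}, $|P_nu(t)|\ge d-\nu_0G/n$. This bounds $n_0(u)$ and shows that $|p(t)|\ge d/2$. The proofs of $\Cost(\nu)=0$ and of \eqref{eq:low} are unchanged.

Suppose that $\Cost(\gamma)=0$, with $\gamma\ge\nu_0$ and $\gamma\ne\nu$. Using $|(\!(u,w)\!)|\le|Au|\,E/(\kappa_0N)$ in \eqref{eq:energy}, we obtain \eqref{eq:ode} with $|Au(t)|/(\kappa_0N)$ in place of $U$. By \eqref{eq:enstrophy},
\[
\limsup_{T\to\infty}\frac1T\int_0^T|Au|^2\,dt\le(\nu_0\kappa_0^2G)^2 .
\]
Averaging this version of \eqref{eq:ode} over $[0,T]$ and letting $T\to\infty$ gives $\inf_t|w(t)|\le\frac{4G}{3N^2}|\nu-\gamma|$. Then \eqref{eq:low} yields the contradiction
\[
\frac d2\le\frac{28}9\cdot\frac GN\cdot\frac{\nu_0G}N\le\frac{28}{45}\cdot\frac d2 .\qedhere
\]
\end{proof}

When $f$ is independent of time and the global attractor does not contain $0$, we may take $d$ to be its distance from $0$. This gives \cite[Theorem 5.3]{BH}, without the logarithmic condition imposed there.

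\section{Lipschitz Stability of the Viscosity}\label{sec:lipschitz}
When the loss is positive, \eqref{eq:classical} no longer applies to $v$. We avoid estimating $v$ by writing $v=u-w$. Fix $s<t$ and put $\psi=P_Nw$. Following \cite{BH}, define the weighted average
\[
\avg{g}=\frac1{t-s}\int_s^te^{-\mu(t-\tau)}g(\tau)\,d\tau
\]
and the quantity
\[
D(\gamma)=\frac{(\psi(t),\varphi(t))-e^{-\mu(t-s)}(\psi(s),\varphi(s))}{t-s}
-\avg{(\psi,\partial_t\varphi)}+\gamma\avg{(\psi,p)},
\]
which can be computed from the observations and the nudged solution.

\begin{lemma}\label{lem:residual}
Suppose that $\gamma\kappa_0N\ge5U$ and $\mu\ge\gamma\kappa_0^2N^2$, and let $\rho=\max\{1,\nu/\gamma\}$. Then
\[
\left|(\nu-\gamma)\avg{|p|^2}+D(\gamma)\right|\le\avg{1}\,\frac{K_\gamma}N\,|\nu-\gamma|,
\qquad K_\gamma=\frac{4\rho U^2}{\gamma\kappa_0^2}\CH{p}.
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:w} with $\varphi$ and substitute $v=u-w$:
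\begin{gather*}
(\partial_t\psi+\mu\psi,\varphi)+\gamma(\psi,p)+(\nu-\gamma)|p|^2=r,\\
r:=b(w,w,\varphi)-b(w,u,\varphi)-b(u,w,\varphi).
\end{gather*}
After an integration by parts in time, the weighted average of the left side is $D(\gamma)+(\nu-\gamma)\avg{|p|^2}$. So it suffices to bound $r$.

The field $\nabla\varphi$ has at most $(2N+1)^2\le9N^2$ Fourier modes. By Cauchy--Schwarz, $\|\nabla\varphi\|_{L^\infty}\le3N|\nabla\varphi|/L\le\frac N2|p|$, and so $|b(w,w,\varphi)|\le\frac N2|p||w|^2$. Using \eqref{eq:holder}, the inequality $|\nu-\gamma|\le\rho\gamma$, and Lemma~\ref{lem:error} twice, we find
\[
|r|\le\left(\frac N2|w|+\frac{7U}{3\kappa_0}\right)|p|\,|w|\le\frac{3\rho U}{\kappa_0}|p|\,|w|\le\frac{K_\gamma}N|\nu-\gamma| .\qedhere
\]
\end{proof}

The constant that plays the role of $K_\gamma$ in \cite{BH} is
\begin{equation}\label{eq:M1}
M_1(\phi):=\frac{2\sqrt5\,c_0^2}{\nu_0\kappa_0^2}M_H(\phi)M_V(\phi)^2\ \ge\ \frac{4M_V(\phi)^2}{\nu_0\kappa_0^2}\CH{\phi}.
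\end{equation}

\begin{theorem}[{\cite[Theorem 6.2]{BH}}]\label{thm:lipschitz}
Assume \eqref{eq:BHsetting}, that $m:=\inf_{[s,t]}|p|^2>0$, and that
\[
N>\max\left\{\frac{8M_V(u)}{\nu_0\kappa_0},\ \frac{2M_1(p)}m\right\}.
\]
Then $|\nu-\gamma|\le2M_2\,\Cost(\gamma)/m$ for all $\gamma\in[\nu_0,\nu_1]$, where
\[
M_2=\mu\,\frac{1+e^{-\mu(t-s)}}{1-e^{-\mu(t-s)}}\CH{A^{-1}p}+\CH{A^{-1}\partial_tp}+\gamma\CH{p}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:residual} applies, since $M_V(u)\ge U$ and $\mu\ge\nu_1\kappa_0^2N^2$. By \eqref{eq:classical},
\[
\rho U\le\frac{\CH{f}}{\kappa_0\min\{\nu,\gamma\}}\le\nu_0\kappa_0G,\qquad\frac U\gamma\le\kappa_0G .
\]
Hence $K_\gamma\le4\nu_0G^2\CH{p}\le M_1(p)<Nm/2$, by \eqref{eq:lower} and \eqref{eq:M1}. Next, $|\psi|\le\Cost(\gamma)$ and $\avg{1}=\frac{1-e^{-\mu(t-s)}}{\mu(t-s)}$, so Cauchy--Schwarz gives $|D(\gamma)|\le\avg{1}M_2\Cost(\gamma)$. Dividing the inequality of Lemma~\ref{lem:residual} by $\avg{1}$, we obtain
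\[
m|\nu-\gamma|\le M_2\Cost(\gamma)+\frac m2|\nu-\gamma| .\qedhere
\]
\end{proof}

\section{Convergence of the Recovery Algorithm}\label{sec:algorithm}
Algorithm 1 of \cite{BH} iterates the map
\[
\Gamma(\gamma)=\gamma-\frac{D(\gamma)}{\avg{|p|^2}},
\]
and Lemma~\ref{lem:residual} is precisely an estimate of $\nu-\Gamma(\gamma)$. The lemma does not assume $\gamma\ge\nu_0$, so it also covers iterates that fall below $\nu_0$.

\begin{theorem}[{\cite[Theorem 7.1]{BH}}]\label{thm:algorithm}
Assume \eqref{eq:BHsetting} and $\avg{|p|^2}>0$. Let $\epsilon_1\in(0,\nu_0)$, and put
\[
I=[\nu_0-\epsilon_1,\nu_1+\epsilon_1],\qquad\theta=\frac{\epsilon_1}{\nu_1-\nu_0+\epsilon_1}<1 .
\]
Suppose that
\[
\mu_0\ge\frac{\nu_1+\epsilon_1}{\nu_0-\epsilon_1},\qquad
N>\max\left\{\frac{8M_V(u)}{\nu_0\kappa_0},\ \frac{M_1(u)}{\theta\avg{|p|^2}}\right\}.
\]
Then $\Gamma$ maps $I$ into $I$, fixes $\nu$, and satisfies $|\nu-\Gamma(\gamma)|<\theta|\nu-\gamma|$ for $\gamma\in I\setminus\{\nu\}$. In particular, $\Gamma^k(\gamma)\to\nu$ for every $\gamma\in I$. Moreover, for $\epsilon_2>0$,
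\[
\frac{|\Gamma^{k+1}(\gamma)-\Gamma^k(\gamma)|}{\nu_1-\nu_0}\le\frac{\epsilon_2}{\nu_1-\nu_0+\epsilon_1}
\quad\Longrightarrow\quad|\Gamma^k(\gamma)-\nu|\le\epsilon_2 .
\]
\end{theorem}

\begin{proof}
For $\gamma\in I$ we have $\nu_0/\mu_0\le\gamma\le\mu_0\nu_0$ and $\rho\le\mu_0$. Also $M_V(u)\ge\mu_0U$. It follows that $\mu\ge\gamma\kappa_0^2N^2$, that $\gamma\kappa_0N\ge8U$, and, by \eqref{eq:M1}, that
\[
K_\gamma\le\frac{4\mu_0^2U^2}{\nu_0\kappa_0^2}\CH{u}\le M_1(u).
\]
Since $\avg{1}\le1$, Lemma~\ref{lem:residual} gives
\[
|\nu-\Gamma(\gamma)|\le\frac{M_1(u)}{N\avg{|p|^2}}\,|\nu-\gamma| ,
\]
and the factor on the right is less than $\theta$. As $\theta|\nu-\gamma|\le\epsilon_1$, we get $\Gamma(\gamma)\in I$. Finally, $|\Gamma(\gamma)-\gamma|\ge(1-\theta)|\nu-\gamma|$ on $I$, and applying this at $\Gamma^k(\gamma)$ gives the last assertion.
\end{proof}

\section{Conclusions}
Uniqueness of the viscosity follows from testing the error equation twice, with $w$ and with $A^{-1}P_Nu$. Nudging serves to define the loss and to compute its minimizer, but the uniqueness is a property of the Navier--Stokes equations themselves. Indeed, suppose that two bounded solutions have the same force, viscosities at least $\nu_0$, and the same low modes, and that these modes satisfy \eqref{eq:condition}. Then the second solves \eqref{eq:nudge} for every $\mu$, so the viscosities agree by Theorem~\ref{thm:main} and the solutions agree by Lemma~\ref{lem:error}. Condition \eqref{eq:condition} can be checked from the observations, the force and $\nu_0$ alone.

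\appendix
\section{The constant in Ladyzhenskaya's inequality}
We recall the classical argument, which also appears with this constant in \cite{BH}. By density we may take $\phi$ smooth. Write $|\cdot|_e$ for the pointwise Euclidean norm, and let $h=L^{-1}|\phi|_e^2+|\phi|_e|\nabla\phi|_e$. A smooth $L$-periodic function $g$ satisfies
\[
\max g\le\min g+\frac12\int_0^L|g'|\le\int_0^L\Bigl(\frac gL+\frac{|g'|}2\Bigr).
\]
Applying this to $g=|\phi|_e^2$ along horizontal and vertical lines gives
\[
|\phi(x,y)|_e^4\le\int_0^Lh(x',y)\,dx'\int_0^Lh(x,y')\,dy' .
\]
Integrating over $\Omega$ and taking square roots, we get $\|\phi\|_{L^4}^2\le\int_\Omega h\le L^{-1}|\phi|^2+|\phi|\,\|\phi\|$. For mean-free $\phi$ we have $L^{-1}|\phi|\le\|\phi\|/(2\pi)$, and \eqref{eq:lady} follows.

\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. \textbf{24} (2014), 277--304.

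\bibitem{BH} A. Biswas and J. Hudson, \emph{Determining the viscosity of the Navier--Stokes equations from observations of finitely many modes}, arXiv:2211.15772. Theorem numbers refer to the arXiv version.

\bibitem{CHL} E. Carlson, J. Hudson and A. Larios, \emph{Parameter recovery for the 2 dimensional Navier--Stokes equations via continuous data assimilation}, SIAM J. Sci. Comput. \textbf{42} (2020), A250--A270.

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes Equations}, University of Chicago Press, 1988.

\bibitem{FJKT} C. Foias, M. S. Jolly, R. Kravchenko and E. S. Titi, \emph{A unified approach to determining forms for the 2D Navier--Stokes equations---the general interpolants case}, Russian Math. Surveys \textbf{69} (2014), 359--381.

\bibitem{FP} C. Foias and G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova \textbf{39} (1967), 1--34.

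\bibitem{M} V. R. Martinez, \emph{Convergence analysis of a viscosity parameter recovery algorithm for the 2D Navier--Stokes equations}, Nonlinearity \textbf{35} (2022), 2241--2287.

\bibitem{MSW} V. R. Martinez, S. Strikwerda and X. Wan, \emph{Excitation and identifiability in the 2D Navier--Stokes equations}, arXiv:2609.31230.

\bibitem{RRW} L. G. Rebholz, J. Reyes and J. P. Whitehead, \emph{Continuous data assimilation in steady Navier--Stokes equations with unknown viscosity: robust and efficient solvers and fast parameter recovery}, arXiv:2609.02862.

\bibitem{T} R. Temam, \emph{Navier--Stokes Equations and Nonlinear Functional Analysis}, 2nd ed., SIAM, 1995.

\end{thebibliography}

\end{document}
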